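\documentclass[a4paper,11pt,DIV=12]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{A short proof of the inequality between Euclidean and spherical realisation numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{$d$-realisation number} $c_d(G)$ of a graph $G$ counts, up to congruence, the realisations of $G$ in $\C^d$ that share their edge lengths with a general one. The same count on the complex $d$-sphere gives the \emph{spherical $d$-realisation number} $c_d^*(G)$. Dewar and Grasegger's theorem states that $c_d(G)\leq c_d^*(G)$. In this paper we give a short proof of this theorem for all graphs and all dimensions. The proof combines an elementary identity, which goes back to Pogorelov, with the implicit function theorem. It uses no coning, no pinning of vertices and no theorem of rigidity theory.
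\end{abstract}

\section{Introduction}\label{sec:intro}

A finite simple graph is \emph{$d$-rigid} if the edge lengths of a generic placement of its vertices in $\mathbb{R}^d$ determine that placement up to isometries and finitely many choices. The number of choices can vary with the placement, but it becomes an invariant of the graph once complex solutions are included. This invariant is the \emph{$d$-realisation number} $c_d(G)$. Placing the vertices on the $d$-dimensional sphere leads to a second invariant, the \emph{spherical $d$-realisation number} $c_d^*(G)$. (Both are made precise in Definition~\ref{def:count}.) As in \cite{JO,DG}, a realisation and its mirror image are counted once.

Borcea and Streinu \cite{BS} bounded realisation numbers by means of the variety of distance matrices. For $d=2$, both numbers can be computed combinatorially. This was done first for minimally rigid graphs \cite{Plane,Sphere} and later for all rigid graphs \cite{DGSTW}. Recent work in higher dimensions includes \cite{DNS1,DNS2}. The two numbers need not agree: the 3-prism has $c_2=12$ and $c_2^*=16$.

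\subsection{Our contributions}

We give a new proof of the following theorem.

\begin{theorem}[Dewar and Grasegger \cite{DG}]\label{t:main}
The inequality $c_d(G)\leq c_d^*(G)$ holds for all graphs $G$ and all $d\geq 1$.
\end{theorem}

The only earlier argument that we know of is the one in \cite{DG}. It first replaces the sphere by the \emph{cone} $G*o$, which is $G$ together with a new vertex $o$ joined to every vertex of $G$.

\begin{theorem}[Dewar and Grasegger \cite{DG}]\label{t:cone}
The equality $c_d^*(G)=c_{d+1}(G*o)$ holds for all graphs $G$ and all $d\geq 1$.
\end{theorem}

That argument pins vertices to remove the congruences, enlarges the space of pinned realisations so that $o$ can go to infinity, and compares the Jacobians and their left kernels in the limit. Redundant edges make the last step delicate, as we explain in Section~\ref{sec:limit}.

We keep from \cite{DG} the idea that Euclidean space is a limit of spheres, but we construct the spherical realisations directly. An explicit formula turns a \emph{pair} of equivalent Euclidean realisations into a \emph{pair} of equivalent spherical realisations. If $p$ is equivalent to $q^1,\ldots,q^k$, then the formula sends the pairs $(p,q^i)$ to spherical pairs $(P^i,Q^i)$. The obstacle is that $P^i$ depends on $i$. We overcome it by shrinking the Euclidean pairs and perturbing each of them separately, so that all the $P^i$ coincide. The graph may be minimally rigid, overbraced or flexible, and no case distinction is needed.

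The formula is not new: it is the inverse of the classical \emph{Pogorelov map} \cite[Chapter~V]{Pog}, whose first-order version for frameworks is treated in \cite{SW,Izm}. The closest use of such a map known to us is due to Gortler and Thurston \cite[Section~6]{GT}, who transfer one generic pair of equivalent, non-congruent frameworks from Euclidean to pseudo-Euclidean space. Earlier, Connelly and Whiteley \cite{CW} had transferred generic global rigidity between Euclidean space and the sphere. What we add is the alignment of $k$ pairs at a common spherical realisation, which turns the Pogorelov map into a tool for counting.

\subsection{Structure of paper}

Section~\ref{sec:prelim} contains the definitions and the standard facts about general fibres that we use. Theorem~\ref{t:main} is proved in Section~\ref{sec:main}. The last two sections play no part in that proof. Section~\ref{sec:cone} gives a brief proof of Theorem~\ref{t:cone} for completeness, and Section~\ref{sec:limit} discusses redundant edges.

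\section{Preliminary results for counting realisations}\label{sec:prelim}

Throughout, $G=(V,E)$ is a graph and $d$ is a positive integer. Varieties are complex and irreducible. A property holds for a \emph{general} point of a variety if it holds on a non-empty Zariski open subset. Unless we say ``Zariski'', topological terms refer to the usual metric topology. All infinite cardinalities are written as $\infty$.

\subsection{Defining the realisation numbers}

For $x,y\in\C^m$ write $x\cdot y:=\sum_j x_jy_j$ and $\|x\|^2:=x\cdot x$, without complex conjugation. The \emph{realisations} and the \emph{spherical realisations} of $G$ are the points of the smooth varieties
\[
X:=(\C^d)^V \qquad\text{and}\qquad S:=\{y\in\C^{d+1}:\|y\|^2=1\}^V
\]
respectively. A point $p$ of either space has the \emph{distance matrix}
\[
D(p):=\big(\|p_v-p_w\|^2\big)_{v,w\in V}.
\]
Two points $p,q$ of the same space are \emph{equivalent} if $D(p)_{vw}=D(q)_{vw}$ for all $vw\in E$. They are \emph{congruent} if one is the image of the other under a map $y\mapsto Ay+b$ with $A^TA=I$, where $b=0$ in the spherical case. Congruent realisations have equal distance matrices. We write $C_d(G,p)$ for the set of congruence classes of realisations equivalent to $p\in X$, and $C_d^*(G,P)$ for the corresponding set for $P\in S$.

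\begin{definition}[\cite{DG}]\label{def:count}
If $|V|\geq d+1$, then
\[
c_d(G):=|C_d(G,p)| \qquad\text{and}\qquad c_d^*(G):=|C_d^*(G,P)|
\]
for general $p\in X$ and general $P\in S$ (see Remark~\ref{r:defined}). If $|V|\leq d$, then both numbers are $1$ when $G$ is complete and $\infty$ otherwise.
\end{definition}

\subsection{General fibres of the rigidity map}

We use the following textbook result.

\begin{theorem}\label{t:fibre}
Let $g\colon M\to N$ be a dominant morphism of varieties with $M$ smooth, and let $Z\subsetneq M$ be Zariski closed. For general $p\in M$, the fibre $F=g^{-1}(g(p))$ has the following properties.
\begin{enumerate}
\item[(i)] The point $g(p)$ is a smooth point of $N$, and $g$ is a submersion at every point of $F$.
\item[(ii)] The set $F\setminus Z$ is dense in $F$.
\end{enumerate}
\end{theorem}

Part (i) is generic smoothness \cite[Corollary~III.10.7]{Hartshorne}, and it makes $F$ a manifold of pure dimension $\dim M-\dim N$. The theorem on the dimension of general fibres \cite[Section~I.8]{Mumford}, applied to each component of $Z$, shows that $F\cap Z$ is empty or of smaller dimension. This gives (ii).

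We apply Theorem~\ref{t:fibre} to the \emph{rigidity map}
\[
f\colon X\to Y,\quad p\mapsto \big(D(p)_{vw}\big)_{vw\in E},
\]
where $Y\subset\C^E$ is the Zariski closure of the image. A first consequence is the familiar fact that congruence classes can be counted by their distance matrices (compare \cite{GT,DGSTW}).

\begin{lemma}\label{l:dist}
Suppose that $|V|\geq d+1$. For general $p\in X$, the fibre $F=f^{-1}(f(p))$ satisfies $|D(F)|=|C_d(G,p)|$.
\end{lemma}

\begin{proof}
If $D(F)$ is infinite then so is $C_d(G,p)$, so suppose that $D(F)$ is finite. Let $Z\subsetneq X$ consist of the realisations that do not affinely span $\C^d$. By Theorem~\ref{t:fibre}(ii) and continuity, $D(F)=D(F\setminus Z)$. It therefore suffices to show that $q$ and $q'$ are congruent whenever $q\notin Z$ and $D(q)=D(q')$.

Translate $q$ and $q'$ so that one chosen vertex lies at the origin in both. Then $q_v\cdot q_w=q'_v\cdot q'_w$ for all $v,w\in V$. Choose a basis $q_{v_1},\ldots,q_{v_d}$ of $\C^d$. The linear map $A$ with $Aq_{v_j}=q'_{v_j}$ preserves the bilinear form, so $A^TA=I$. Each vector $q'_v-Aq_v$ is orthogonal to the basis $q'_{v_1},\ldots,q'_{v_d}$, and hence is zero.
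\end{proof}

\begin{remark}\label{r:defined}
Lemma~\ref{l:dist} also shows that Definition~\ref{def:count} makes sense. The sets $D(F)$ are the fibres of the coordinate projection $D(X)\to Y$, and $D(X)$ is a constructible set with irreducible closure. So the general fibres are either all infinite or all of the same finite size \cite[Proposition~7.16]{Harris}. On the sphere, the lemma and this remark hold with the same proofs: let $Z$ consist of the points of $S$ that do not linearly span $\C^{d+1}$, and omit the translation.
\end{remark}

\section{Proof of \texorpdfstring{Theorem~\ref{t:main}}{Theorem 1.1}}\label{sec:main}

We begin with Pogorelov's correspondence, in the form in which we need it.

\begin{lemma}\label{l:pog}
Let $p,q\in X$ and put $\delta_v:=\frac14(\|q_v\|^2-\|p_v\|^2)$. Suppose that $P\in S$ and non-zero scalars $\rho_v$ satisfy $(p_v,1+\delta_v)=\rho_vP_v$ for all $v\in V$. Then $Q_v:=(q_v,1-\delta_v)/\rho_v$ defines a point $Q\in S$, and
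\[
D(Q)_{vw}=D(P)_{vw}+\frac{D(q)_{vw}-D(p)_{vw}}{\rho_v\rho_w}\qquad\text{for all } v,w\in V.
\]
\end{lemma}

\begin{proof}
Since $(1+\delta_v)(1+\delta_w)-(1-\delta_v)(1-\delta_w)=2\delta_v+2\delta_w$, we have
\begin{align*}
2\rho_v\rho_w\,(P_v\cdot P_w-Q_v\cdot Q_w)
&=2\,p_v\cdot p_w-2\,q_v\cdot q_w+4\delta_v+4\delta_w\\
&=\|q_v-q_w\|^2-\|p_v-p_w\|^2 .
\end{align*}
Taking $v=w$ gives $\|Q_v\|^2=\|P_v\|^2=1$. The formula follows because $\|y-z\|^2=2-2\,y\cdot z$ for points $y,z$ of the sphere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $|V|\leq d$ then the two numbers agree by definition, so assume that $|V|\geq d+1$. Let $k\leq c_d(G)$ be a positive integer. We must show that $c_d^*(G)\geq k$.

Fix a general $\bar p\in X$. By Lemma~\ref{l:dist}, it is equivalent to realisations $\bar q^1,\ldots,\bar q^k$ with pairwise distinct distance matrices. By Theorem~\ref{t:fibre}(i), the map $f$ has a local holomorphic section $s_i$ with $s_i(f(\bar p))=\bar q^i$. Put $\sigma_i:=s_i\circ f$. Then $\sigma_i$ is holomorphic near $\bar p$, it sends $\bar p$ to $\bar q^i$, and $\sigma_i(p)$ is always equivalent to $p$.

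For $(x,t)\in X\times\C$ near $(\bar p,0)$, define $P=P(x,t)\in S$ by
\[
P_v:=\frac{(tx_v,\,1)}{\sqrt{1+t^2\|x_v\|^2}},
\]
using the square root close to $1$. For each $i$, consider the following equations in the unknown $p\in X$:
\begin{equation}\label{eq:align}
p_v=\Big(1+\tfrac{t^2}{4}\big(\|\sigma_i(p)_v\|^2-\|p_v\|^2\big)\Big)\,x_v\qquad (v\in V).
\end{equation}
At $t=0$ they read $p-x=0$, so their Jacobian with respect to $p$ is the identity there. By the implicit function theorem, they have a holomorphic solution $p^i=p^i(x,t)$ near $(\bar p,0)$ with $p^i(\bar p,0)=\bar p$. Put $q^i:=\sigma_i(p^i)$ and $\delta^i_v:=\frac14(\|tq^i_v\|^2-\|tp^i_v\|^2)$. Then \eqref{eq:align} gives
\[
(tp^i_v,\,1+\delta^i_v)=(1+\delta^i_v)\,(tx_v,\,1)=\rho^i_vP_v,
\qquad\text{where }\rho^i_v:=(1+\delta^i_v)\sqrt{1+t^2\|x_v\|^2}.
\]
As $(x,t)\to(\bar p,0)$ we have $p^i\to\bar p$, $q^i\to\bar q^i$ and $\rho^i_v\to1$. In particular $\rho^i_v\neq0$ near $(\bar p,0)$. Lemma~\ref{l:pog}, applied to the pair $tp^i,tq^i$, now gives $Q^i\in S$ with
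\begin{equation}\label{eq:key}
D(Q^i)_{vw}=D(P)_{vw}+t^2\,\frac{D(q^i)_{vw}-D(p^i)_{vw}}{\rho^i_v\rho^i_w}\qquad\text{for all } v,w\in V.
\end{equation}

The fraction in \eqref{eq:key} vanishes when $vw\in E$, so every $Q^i$ is equivalent to $P$. The matrix formed by these fractions tends to $D(\bar q^i)-D(\bar p)$, and these $k$ limits are pairwise distinct. So for all $(x,t)$ near $(\bar p,0)$ with $t\neq0$, the matrices $D(Q^1),\ldots,D(Q^k)$ are pairwise distinct, and hence $|C_d^*(G,P(x,t))|\geq k$.

Finally, fix a small $t\neq0$ and let $x$ range over a small open neighbourhood of $\bar p$. The map $y\mapsto(y,1)/\sqrt{1+\|y\|^2}$ is a local inverse of the central projection of the sphere, so the points $P(x,t)$ fill a non-empty open subset of $S$. Such a subset is Zariski dense, and so contains a general point of $S$. Thus $c_d^*(G)\geq k$.
\end{proof}

\section{Coning and the spherical realisation number}\label{sec:cone}

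The following proof is the rescaling argument of \cite[Section~5]{DG}, carried out without pinned vertices.

\begin{proof}[Proof of Theorem~\ref{t:cone}]
Since $G$ is complete exactly when $G*o$ is, the case $|V|\leq d$ holds by definition. Assume that $|V|\geq d+1$. For $P\in S$, $r\in(\C\setminus\{0\})^V$ and $z\in\C^{d+1}$, let $\phi(P,r,z)$ be the realisation of $G*o$ that places $o$ at $z$ and each $v\in V$ at $z+r_vP_v$. The domain of $\phi$ is irreducible, and its image is the Zariski open set where all edges at $o$ have non-zero squared length. We may therefore choose $(P,r,z)$ so that both $P$ and $p:=\phi(P,r,z)$ are general.

After translating $o$ to the origin, any realisation equivalent to $p$ equals $\phi(Q,r,0)$ for a unique $Q\in S$. For every $Q\in S$ we have
\[
\|r_vQ_v-r_wQ_w\|^2=(r_v-r_w)^2+r_vr_w\,D(Q)_{vw},
\]
so $\phi(Q,r,0)$ is equivalent to $p$ exactly when $Q$ is equivalent to $P$. A congruence that fixes the origin is linear, so $\phi(Q,r,0)$ and $\phi(Q',r,0)$ are congruent exactly when $Q$ and $Q'$ are. Hence $|C_{d+1}(G*o,p)|=|C_d^*(G,P)|$.
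\end{proof}

\section{Why is passing to the limit not enough?}\label{sec:limit}

For a minimally $d$-rigid graph, the edge-length equations form a square system once the congruences are removed. Its non-singular solutions persist when a little curvature is introduced, so a limiting argument suffices. With redundant edges the system is overdetermined, and its solutions could disappear under an arbitrarily small perturbation.

In the arXiv version of \cite{DG} dated October 11, 2023, this point is handled by Lemma~6.4. That lemma concerns a finite fibre of a holomorphic map, along which the Jacobian has maximal rank and constant left kernel. It asserts that the fibres through nearby points are at least as large. The assertion is true when the left kernel is zero, which covers minimally $d$-rigid graphs, but it can fail otherwise.

\begin{example}
Let $g(u,t):=(u^2,\,t^2u,\,t)$. The fibre of $g$ through $(1,0)$ is $\{(1,0),(-1,0)\}$. At both points the Jacobian has rank $2$ and its left kernel is spanned by $(0,1,0)$. However, the fibre through any point with $t\neq0$ is a single point.
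\end{example}

Some further geometric input is therefore needed when $G$ has redundant edges. In our proof it comes from Lemma~\ref{l:pog}. The identity there holds exactly for each pair of vertices, so it transfers all the edge constraints at once, whatever dependencies hold among them.

\end{document}
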